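# Convexity of the matrix perspective, directly from the definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effros proved that the perspective of a matrix convex function is jointly convex, and deduced Lieb's concavity theorem and the joint convexity of relative entropy. We prove his theorem, without commutativity assumptions, by one application of the definition of matrix convexity in a suitable inner product. The proof uses no operator Jensen inequality, matrix square roots, unitary completion or integral representation. An independent second argument shows that, for $n\times n$ matrices, convexity of order $n$ is necessary and sufficient.

## 1. Statement and background

Let $f$ be a continuous real function on an interval $J$. It is *$n$-convex* if

$$f(cX+(1-c)Y)\le cf(X)+(1-c)f(Y),\qquad 0\le c\le 1,$$

for all Hermitian $n\times n$ matrices $X,Y$ with spectra in $J$. It is *matrix convex* if this holds for every $n$. By choosing an orthonormal basis, we may apply the definition to self-adjoint operators on any finite-dimensional inner product space.

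If $T$ is diagonalizable with spectrum in $J$, then $f(T)$ is the operator that acts as $f(\lambda)$ on the $\lambda$-eigenspace of $T$. This does not depend on an inner product. For two such operators $S,T$ and a linear map $V$, evaluation on the eigenvectors of $T$ gives

$$SV=VT\quad\Longrightarrow\quad f(S)V=Vf(T). \tag{1}$$

Let $\mathcal D_n$ be the convex cone of pairs $(L,R)$ of Hermitian $n\times n$ matrices such that $R>0$ and $aR\le L\le bR$ for some $a,b\in J$. For such a pair, $R^{-1}L$ is self-adjoint in the inner product $x^*Ry$ and has spectrum in $[a,b]$. The *perspective* of $f$ is the Hermitian matrix

$$g(L,R)=R\,f(R^{-1}L).$$

For commuting $L,R$, this is Effros's $f(L/R)R$.

**Theorem 1.** *If $f$ is matrix convex, then $g$ is jointly convex. That is, for $(L_1,R_1),(L_2,R_2)\in\mathcal D_n$ and $0\le c\le1$,*

$$g\big(cL_1+(1-c)L_2,\;cR_1+(1-c)R_2\big)\le c\,g(L_1,R_1)+(1-c)\,g(L_2,R_2).$$

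### Previous proofs

The commuting case is the main theorem of Effros [6, Theorem 2.2]. Ebadian, Nikoufar and Eshaghi Gordji [5] removed the commutativity assumption. The simplest proof I know of is the one in those papers, also presented in [7] and [19, §§8.5–8.6]. The same route is followed in the 2026 formalization [12]. It has two stages.

1. Prove the Hansen–Pedersen–Jensen inequality [8, 9]:
$$f(A^*X_1A+B^*X_2B)\le A^*f(X_1)A+B^*f(X_2)B\quad\text{if }A^*A+B^*B=I.$$
One completes the column $(A,B)$ to a unitary block matrix and conjugates $X_1\oplus X_2$ by it. One then averages away the off-diagonal blocks and extracts a corner.

2. With $R=cR_1+(1-c)R_2$, substitute
$$A=(cR_1)^{1/2}R^{-1/2},\quad B=((1-c)R_2)^{1/2}R^{-1/2},\quad X_j=R_j^{-1/2}L_jR_j^{-1/2}.$$
One verifies the normalization, identifies both sides, and conjugates by $R^{1/2}$.

Another route uses the integral representation of operator convex functions; see [3] and, for operator monotone functions, [1]. Hatano and Ueda [10] observed that the theorem for positive pairs also follows from the earlier convexity theory of Pusz and Woronowicz for sesquilinear forms [17, 18].

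### What is new

Section 2 replaces both stages above by one short argument. We put the weights $R_1,R_2$ into the inner product. The isometry that previously had to be built from square roots becomes $x\mapsto(x,x)$, and the only identity left to check is $L=L_1+L_2$. The proof assumes nothing beyond the linear algebra already stated.

Two ideas are borrowed. Averaging an operator with its reflection goes back to Davis [4], and it also underlies [8, 9]. Using a positive form as the inner product for a functional calculus comes from Pusz and Woronowicz [17]. The contribution is to combine them so that the intermediate inequality and the constructions around it are no longer needed.

Section 3 derives the remaining results of [6]. Section 4, which is not needed for Theorem 1, proves the following sharpening by a different method. I have not found this statement in the literature.

**Theorem 2.** *For each fixed $n$, the perspective $g$ is jointly convex on $\mathcal D_n$ if and only if $f$ is $n$-convex.*

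## 2. Proof of Theorem 1

Since $g(cL,cR)=c\,g(L,R)$ for $c>0$, it suffices to prove

$$g(L,R)\le g(L_1,R_1)+g(L_2,R_2),\qquad L=L_1+L_2,\quad R=R_1+R_2. \tag{2}$$

Put $T=R^{-1}L$, and give $\mathbb C^n\oplus\mathbb C^n$ the inner product

$$\langle (x_1,x_2),(y_1,y_2)\rangle=x_1^*R_1y_1+x_2^*R_2y_2 .$$

Let $D=R_1^{-1}L_1\oplus R_2^{-1}L_2$, and let $U$ be the orthogonal reflection whose fixed space is the diagonal $\{(x,x)\}$. Then $D$, $UDU$ and their midpoint $M=\frac12(D+UDU)$ are self-adjoint with spectra in $J$.

For $\xi=(x,x)$, the vector $M\xi=\frac12(I+U)D\xi$ is the orthogonal projection of $D\xi$ onto the diagonal. This projection is $(Tx,Tx)$, because for every $y$,

$$\langle (y,y),D\xi\rangle=y^*Lx=\langle (y,y),(Tx,Tx)\rangle .$$

Hence $f(M)\xi=(f(T)x,f(T)x)$ by (1). Matrix convexity gives $f(M)\le\frac12\big(f(D)+Uf(D)U\big)$. Since $U\xi=\xi$, it follows that

$$x^*g(L,R)x=\langle\xi,f(M)\xi\rangle\le\langle\xi,f(D)\xi\rangle=x^*g(L_1,R_1)x+x^*g(L_2,R_2)x .\qquad\blacksquare$$

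## 3. The remaining results of Effros's paper

We record two consequences of (1). First,

$$g(L,R)=R^{1/2}f(R^{-1/2}LR^{-1/2})R^{1/2}.$$

So $g$ is the usual noncommutative perspective, and it is continuous on each set $\{R>0,\ aR\le L\le bR\}$ with $a,b\in J$. Second, for invertible $S$,

$$g(S^*LS,S^*RS)=S^*g(L,R)S. \tag{3}$$

### Maréchal's perspective

Effros proves the next result, for commuting pairs, by repeating his computation with a second form of Jensen's inequality [6, Theorem 3.2]. It follows directly from (2).

**Corollary 3.** *Let $f$ be matrix convex, with $0\in J$ and $f(0)\le0$. Let $h>0$ be matrix concave on an interval. Then $(L,R)\mapsto g(L,h(R))$ is jointly convex on the Hermitian pairs for which $h(R)$ is defined and $(L,h(R))\in\mathcal D_n$.*

*Proof.* Let $(L,R)=c(L_1,R_1)+(1-c)(L_2,R_2)$, and put

$$H=c\,h(R_1)+(1-c)h(R_2),\qquad E=h(R)-H\ge0.$$

We have $aH\le L\le bH$ for some $a\le0\le b$ in $J$. These bounds persist when $H$ increases, so $(L,h(R))\in\mathcal D_n$. For $\varepsilon>0$, apply (2) to $(L,H)$ and $(0,E+\varepsilon I)$:

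$$g(L,h(R)+\varepsilon I)\le g(L,H)+f(0)(E+\varepsilon I)\le g(L,H).$$

Letting $\varepsilon\to0$ and using Theorem 1 gives

$$g(L,h(R))\le g(L,H)\le c\,g(L_1,h(R_1))+(1-c)\,g(L_2,h(R_2)).\qquad\blacksquare$$

### The trace inequalities

These deductions are Effros's. They use the standard facts that $x\log x$ is matrix convex, and $x^s$ is matrix concave for $0<s\le1$, on $[0,\infty)$ [2, Chapter V].

For $A,B>0$, let $L(X)=AX$ and $R(X)=XB$. These are commuting positive definite operators on $M_n$ with the inner product $\operatorname{Tr}X^*Y$, and they depend linearly on $(A,B)$.

For $f(x)=x\log x$,

$$\langle I,g(L,R)I\rangle=\operatorname{Tr}A(\log A-\log B).$$

Thus relative entropy is jointly convex [15].

For $p,q>0$ with $p+q\le1$, take $f(x)=-x^q$ and $h(y)=y^{p/(1-q)}$, the latter on $(0,\infty)$. Then

$$\langle K^*,g(L,h(R))K^*\rangle=-\operatorname{Tr}A^qK^*B^pK .$$

By Corollary 3, $\operatorname{Tr}A^qK^*B^pK$ is jointly concave in $(A,B)$. This is Lieb's theorem [14]. It extends to $A,B\ge0$ by continuity.

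### Jensen's inequality as a consequence

Let $X_1,\dots,X_m$ be Hermitian $n\times n$ matrices with spectra in $J$. For invertible $A_j\in M_n$, (2) and (3) give

$$g\Big(\sum_j A_j^*X_jA_j,\ \sum_j A_j^*A_j\Big)\le\sum_j A_j^*f(X_j)A_j .$$

By continuity, this holds whenever $\sum_j A_j^*A_j>0$. In particular,

$$f\Big(\sum_j A_j^*X_jA_j\Big)\le\sum_j A_j^*f(X_j)A_j\qquad\text{if }\sum_j A_j^*A_j=I. \tag{4}$$

If $0\in J$ and $f(0)\le0$, the condition $\sum_j A_j^*A_j\le I$ suffices: append $X_0=0$ and $A_0=(I-\sum_j A_j^*A_j)^{1/2}$. So the two inequalities taken as inputs in [6] are consequences here.

## 4. Proof of Theorem 2

If $g$ is convex on $\mathcal D_n$, then $f$ is $n$-convex, since $g(L,I)=f(L)$.

For the converse, the argument of Section 2 would require convexity of order $2n$. We instead compute the second-order term of $g$ along a line. Assume first that $J$ is open and that $f$ is smooth and $n$-convex.

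**Step 1: the second-order term.** By (3), we may normalize any base point to $(\Lambda,I)$, where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. For Hermitian $X,Y$ and small real $t$, put

$$L_t=\Lambda+tX,\qquad R_t=I+tY,\qquad T_t=R_t^{-1}L_t,\qquad Z=X-Y\Lambda .$$

Fix $i,j$. Newton's interpolation formula reads

$$f(s)=\alpha+\beta s+(s-\lambda_i)\,\varphi(s)\,(s-\lambda_j),$$

where $\alpha,\beta$ are constants and $\varphi(s)=f[\lambda_i,s,\lambda_j]$ is the second divided difference, a continuous function of $s$. Substituting $T_t$ and multiplying on the left by $R_t$ gives

$$g(L_t,R_t)=\alpha R_t+\beta L_t+(L_t-\lambda_iR_t)\,\varphi(T_t)R_t^{-1}\,(L_t-\lambda_jR_t).$$

For each standard basis vector $e_k$, we have $(L_t-\lambda_kR_t)e_k=tZe_k$. Also, as $t\to0$,

$$\varphi(T_t)R_t^{-1}=R_t^{-1/2}\varphi(R_t^{-1/2}L_tR_t^{-1/2})R_t^{-1/2}\longrightarrow\varphi(\Lambda).$$

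Taking the $(i,j)$ entry for each $i,j$, we obtain

$$g(L_t,R_t)=(\text{affine in }t)+t^2Q+o(t^2),\qquad Q_{ij}=\sum_k\overline{Z_{ki}}\,f[\lambda_i,\lambda_k,\lambda_j]\,Z_{kj}.$$

Equivalently, for $v\in\mathbb C^n$,

$$v^*Qv=\sum_k q_k(Z_{k1}v_1,\dots,Z_{kn}v_n),\qquad q_k(w)=\sum_{i,j}\overline{w_i}\,f[\lambda_i,\lambda_k,\lambda_j]\,w_j. \tag{5}$$

**Step 2: positivity.** The forms $q_k$ are nonnegative. This is Kraus's condition [13], and it has the following short proof.

Given $w\in\mathbb C^n$ and positive numbers $u_1,\dots,u_n$, choose $Y=0$, $X_{ij}=u_iu_j$ and $v_j=w_j/u_j$. Then $g(L_t,R_t)=f(\Lambda+tX)$ is convex in $t$, so (5) gives

$$0\le v^*Qv=\sum_k u_k^2\,q_k(w).$$

Letting $u\to e_k$ yields $q_k(w)\ge0$. By (5), we now have $Q\ge0$ for all Hermitian $X,Y$.

Thus, along any segment in $\mathcal D_n$, each continuous function $\psi(t)=v^*g(L_t,R_t)v$ has a second-order expansion with nonnegative quadratic coefficient at every interior point. Such a function is convex. Indeed, for $\varepsilon>0$ and any affine $\ell$, the function $\psi(t)+\varepsilon t^2-\ell(t)$ has no interior local maximum. So $\psi(t)+\varepsilon t^2$ lies below each of its chords, and we let $\varepsilon\to0$.

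**Step 3: removing smoothness.** Now let $f$ be continuous and $n$-convex on an arbitrary interval $J$. Along a given segment in $\mathcal D_n$, the spectra of $R^{-1}L$ lie in a single compact interval $[a,b]\subset J$. If $a=b$, then $g(L,R)=f(a)R$ is linear along the segment.

Otherwise, choose a smooth probability density $\rho$ with compact support in $(a,b)$. For $0<\varepsilon<1$, set

$$f_\varepsilon(s)=\int f\big((1-\varepsilon)s+\varepsilon r\big)\rho(r)\,dr .$$

This function is defined and smooth on an open interval containing $[a,b]$. It is $n$-convex there, being an average of $n$-convex functions. By Steps 1 and 2, its perspective is convex along the segment. Since $f_\varepsilon\to f$ uniformly on $[a,b]$, the same holds for $g$. $\blacksquare$

**Remark.** The derivation of (4) used only convexity of $g$ on $\mathcal D_n$. Hence both forms of Jensen's inequality hold for $n\times n$ matrices, with any number of terms, as soon as $f$ is $n$-convex.

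Osaka and Tomiyama [16] studied the one-term contractive case on $[0,\alpha)$. They derived it from $(n+1)$-convexity and showed that it is equivalent to $n$-monotonicity of $f(t)/t$. Heinävaara [11] later connected $n$-convexity with $n$-monotonicity of divided differences, so I claim no novelty for that special case.
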